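\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Polyakov formula for genus zero polyhedra]{On a short proof of the infinitesimal Polyakov formula for genus zero polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m$ be a flat conical metric on the Riemann sphere with arbitrary positive conical angles. We give a short proof of the Aurell--Salomonson formula for the determinant of its Laplacian, and of the Kokotov--Korikov formulas for the derivatives of this determinant with respect to the conical points, the conical angles and the scale. Neither gluing formulas nor perturbation theory are used. Their place is taken by an elementary inequality between the $\zeta$-functions of two conformal metrics.
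\end{abstract}
\maketitle

\section{Introduction}

Let $z_1,\dots,z_M\in\mathbb C$ be distinct points, and endow $X=\overline{\mathbb C}$ with the metric
\begin{equation}\label{metric}
m=C\prod_{j=1}^M|z-z_j|^{2b_j}|dz|^2,\qquad C>0,\quad b_j>-1,\quad \sum_jb_j=-2 .
\end{equation}
It is flat, with a conical point of angle $\beta_j=2\pi a_j$ at $z_j$, where $a_j=b_j+1$. Every compact polyhedral surface of genus zero arises in this way \cite{Troyanov}. Write $dS$ for the area element, $A$ for the area, $\Delta$ for the Friedrichs Laplacian, and $\lambda_1\le\lambda_2\le\dots$ for its nonzero eigenvalues. The determinant is defined by analytic continuation:
\[
\zeta(s)=\sum_k\lambda_k^{-s},\qquad \det\Delta=e^{-\zeta'(0)} .
\]

Aurell and Salomonson \cite{AS1,AS2} found, by a partly heuristic calculation, that for $C=1$
\[
\det\Delta={\rm const}\cdot A\,\prod_je^{F(a_j)}\prod_{j\ne k}|z_j-z_k|^{\frac{b_jb_k}{6a_j}}
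\]
with an explicit function $F$ (the AS formula). They joined two metrics by a path along which only the angles and the scale change, varied the determinant formally, and integrated the result.

Two rigorous proofs have been given. The first rests on the comparison formulas of Kokotov \cite{Kok} and Kalvin \cite{Kalvin}; see \cite[Proposition 3.3]{Kalvin}. It needs a conical version of the BFK gluing formula \cite{BFK}, the Alvarez formula \cite{Alvarez}, and Spreafico's evaluation of the determinant of a finite cone \cite{Spreafico}.

The second is due to Kokotov and Korikov \cite{KK}. Motivated by a conjecture of T.~Can, they computed the derivatives of $\log(\det\Delta/A)$ in $z_i$, $\beta_i$ and $C$ (the infinitesimal Polyakov formula) and integrated them. Their proof differentiates individual eigenvalues and eigenfunctions. This calls for perturbation series for a problem with Dirichlet-to-Neumann boundary conditions, a separate treatment of multiple eigenvalues, principal value integrals, and weighted Sobolev estimates of eigenfunctions near the vertices. We also mention the related formulas of Aldana and Rowlett \cite{AR} and of Aldana, Kirsten and Rowlett \cite{AKR} for the variation of the angle of a single sector or cone.

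Here we prove the AS formula and all three variational formulas, with no restriction on the angles (Theorem \ref{main}). No eigenvalue or eigenfunction is differentiated. The main point is that the eigenfunctions of all metrics \eqref{metric} give orthogonal bases of one and the same Hilbert space. Parseval's identity and the convexity of $x^s$ then yield an inequality between two $\zeta$-functions. Applied in both directions, it shows that their difference is a limit of Riemann sums for $s>1$, and Vitali's theorem carries this limit to $s=0$. The only estimate required near the vertices is a sup-norm bound for the heat kernel.

The path of metrics, the splitting of the conformal factor at a vertex, and the final integration are those of \cite[Sections 2, 3, 5]{AS2}. What we add is a short rigorous argument in place of the formal variation. The inequality used for this is an instance of Klein's trace inequality (see \cite{Carlen}); convexity of spectral sums in the mass density goes back to P\'olya and Schiffer \cite{PS} and to Laugesen and Morpurgo \cite{LM}. The two cone integrals that we need also occur in \cite{AS1,KK}. We compute them anew, and in doing so correct some numerical coefficients in \cite{KK} (Remark \ref{compare}).

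Section \ref{toy} treats one polyhedron with known spectrum, which fixes the constant. Section \ref{comparison} contains the inequality. The formulas for the determinant are derived in Section \ref{polyakov}. Two lemmas on heat kernels are proved in Appendices \ref{appA} and \ref{appB}.

\section{Toy model: the double of a square}\label{toy}

As in \cite{KK}, the reference surface has four vertices of angle $\pi$, but a single such surface is enough. Take
\begin{equation}\label{pillow}
m_0=\frac{|dz|^2}{|z^4-1|}.
\end{equation}
The Schwarz--Christoffel map $\int_0^z(1-w^4)^{-1/2}dw$ sends the unit disk onto a square of side
\[
\ell=\sqrt2\int_0^1\frac{dx}{\sqrt{1-x^4}}=\frac{\sqrt{2\pi}\,\Gamma(1/4)}{4\,\Gamma(3/4)},
\]
and $z\mapsto1/\bar z$ is an isometry. So $(X,m_0)$ is the double of this square, $A=2\ell^2$, and the spectrum is the union of the Dirichlet and Neumann spectra of the square. By Jacobi's two-square theorem,
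\[
\zeta(s)=\frac12\Big(\frac\ell\pi\Big)^{2s}\sum_{(k,l)\in\mathbb Z^2\setminus0}(k^2+l^2)^{-s}
=2\Big(\frac\ell\pi\Big)^{2s}\zeta_R(s)L(s),
\]
where $\zeta_R$ is the Riemann function and $L(s)=\sum_{n\ge0}(-1)^n(2n+1)^{-s}$. Lerch's formulas for the Hurwitz function \cite[\S13.21]{WW} give $\zeta_R(0)=-\frac12$, $\zeta_R'(0)=-\frac12\log2\pi$, $L(0)=\frac12$ and
\[
L'(0)=\log\frac{\Gamma(1/4)}{2\Gamma(3/4)}=\frac12\log\frac{2\ell^2}{\pi}.
\]
Hence $-2\zeta'(0)=\log(\ell^2/\pi^2)+\log2\pi+\log(2\ell^2/\pi)$, that is,
\begin{equation}\label{pillowdet}
\det\Delta=A/\pi\qquad\text{for } m=m_0 .
\end{equation}

\section{Comparison of $\zeta$-functions on the Riemann sphere}\label{comparison}

\subsubsection*{\bf The form domain.}
We work with real functions. The Dirichlet integral $D(u,v)=\int_X\nabla u\cdot\nabla v\,dS$ is conformally invariant. Let $H^1$ be the Sobolev space of the round sphere; it embeds compactly in every $L_q$ with $q<\infty$. Since $b_j>-1$, the density of $dS$ with respect to the round area element lies in $L_p$ for some $p>1$. Thus $H^1$ embeds compactly in $L_2(dS)$, and the H\"older and Poincar\'e inequalities give
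\begin{equation}\label{poincare}
\int_X(u-\bar u)^2dS\le c\,D(u,u),
\end{equation}
where $\bar u$ is the mean of $u$ over the round sphere. Consequently $D(u,u)+\int u^2dS$ is equivalent to $\|u\|^2_{H^1}$. Points have zero capacity, so the smooth functions vanishing near all $z_j$ are dense in $H^1$.

Therefore \emph{the quadratic form of $\Delta$ is $D$ with domain $H^1$, for every metric \eqref{metric}}. In particular, adding a point with $b_j=0$ to the list of vertices does not change $\Delta$. Moreover, if $u_k$ are $L_2(dS)$-orthonormal eigenfunctions belonging to the $\lambda_k$, then the functions $u_k/\sqrt{\lambda_k}$ form an orthonormal basis of the fixed Hilbert space $(H^1/\mathbb R,D)$.

\subsubsection*{\bf The path of metrics.}
Let $m_1$ be any metric \eqref{metric}, and let $m_0$ be given by \eqref{pillow}. Allowing zero exponents, we write both with the same points $z_j$. Put
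\[
f=\log(m_1/m_0),\qquad m_t=e^{tf}m_0\quad(0\le t\le1).
\]
Each $m_t$ has the form \eqref{metric}. The points $z_j$ stay fixed, while $b_j$ and $\log C$ are affine in $t$. With a dot for $\partial_t$, we have
\begin{equation}\label{f}
f=\frac{\dot C}{C}+2\sum_j\dot a_j\log|z-z_j|,\qquad\sum_j\dot a_j=0,\qquad \dot A=\int_Xf\,dS .
\end{equation}
We usually omit the index $t$. Positive constants $c$ and the symbols $O(\cdot)$ are always uniform in $t\in[0,1]$.

The $a_j$ range over a compact subset of $(0,\infty)$, so the densities of the $m_t$ are bounded in one space $L_p$, $p>1$. Hence \eqref{poincare} is uniform, and $\lambda_1\ge1/c$. Since $f$ has only logarithmic singularities and $|e^{\delta f}-1|\le|\delta f|e^{|\delta f|}$, we also have, for small $|\delta|$,
\begin{equation}\label{fbounds}
\frac1c\le A\le c,\qquad\int_X|f|\,dS\le c,\qquad\int_X(e^{\delta f}-1)^2dS\le c\,\delta^2 .
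\end{equation}

\subsubsection*{\bf Increment of $\zeta(s)$.}
Introduce the series
\[
Z_t(s)=s\sum_k\lambda_k^{-s}\int_Xfu_k^2\,dS .
\]

\begin{lemma}\label{riemann}
Fix a real $s>1$ and suppose that
\begin{equation}\label{summable}
\sum_k\lambda_k^{-s}\int_X(1+|f|)u_k^2\,dS\le c .
\end{equation}
Then
\begin{equation}\label{sums}
\zeta_1(s)-\zeta_0(s)=\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}Z_{i/n}(s).
\end{equation}
\end{lemma}

\begin{proof}
Let $t,t+\delta\in[0,1]$ with $|\delta|$ small, and mark the objects belonging to $m_{t+\delta}$ with a tilde. The numbers
\[
\omega_{kl}=\frac{D(u_k,\tilde u_l)^2}{\lambda_k\tilde\lambda_l}
=\frac{\tilde\lambda_l}{\lambda_k}\Big(\int_Xu_k\tilde u_l\,d\tilde S\Big)^2
\]
are the squared scalar products between two orthonormal bases of $H^1/\mathbb R$. So $\sum_k\omega_{kl}=\sum_l\omega_{kl}=1$. Parseval's identity in $L_2(d\tilde S)$ gives
\[
\sum_l\omega_{kl}\frac{\lambda_k}{\tilde\lambda_l}
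=\int_Xu_k^2e^{\delta f}dS-\frac1{\tilde A}\Big(\int_Xu_ke^{\delta f}dS\Big)^2
\ge1+\delta\int_Xfu_k^2\,dS-c\,\delta^2 .
\]
In the first integral we used $e^x\ge1+x$. In the second we replaced $e^{\delta f}$ by $e^{\delta f}-1$, as $\int u_kdS=0$, and applied the Cauchy--Schwarz inequality and \eqref{fbounds}; thus $c$ does not depend on $k$. Since $x^s\ge1+s(x-1)$ for $x>0$, it follows that
\[
\sum_l\omega_{kl}\Big(\frac{\lambda_k}{\tilde\lambda_l}\Big)^s\ge1+s\delta\int_Xfu_k^2\,dS-c\,\delta^2 .
\]
Multiply by $\lambda_k^{-s}$ and sum over $k$ to get
\begin{equation}\label{klein}
\zeta_{t+\delta}(s)\ge\zeta_t(s)+\delta Z_t(s)-c\,\delta^2 .
\end{equation}
Exchanging the two metrics gives the opposite bound
\[
\zeta_{t+\delta}(s)\le\zeta_t(s)+\delta Z_{t+\delta}(s)+c\,\delta^2 .
\]
Take $\delta=1/n$, $t=i/n$ and sum both inequalities over $i=0,\dots,n-1$. The resulting bounds for $\zeta_1(s)-\zeta_0(s)$ differ from the sum in \eqref{sums} by $O(1/n)$.
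\end{proof}

\section{Polyakov formula for polyhedral metrics}\label{polyakov}

Denote by $\mathcal H\int_0^\infty$ the Hadamard finite part, that is, the limit of $\int_\eta^\infty$ as $\eta\to+0$ after the terms proportional to $\eta^{-2}$ and $\log\eta$ are dropped. With $\gamma$ Euler's constant, put
\begin{align*}
Q(a)&=\frac1{12}\Big(\frac1a-a\Big),\qquad\quad
G(a)=\mathcal H\int_0^\infty\frac{\coth y}{\sinh^2ay}\,dy,\\
F(a)&=\frac12\,\mathcal H\int_0^\infty\coth y\,(\coth y-\coth ay)\frac{dy}{y}+\frac\gamma6\Big(1-\frac1a\Big),\\
\mathfrak W&=\frac16\sum_{j<k}b_jb_k\Big(\frac1{a_j}+\frac1{a_k}\Big)\log|z_j-z_k| .
\end{align*}
After their terms in $y^{-3}$ and $y^{-1}$ are subtracted near $y=0$, the integrands are smooth in $(a,y)$ there. So one may differentiate under the sign $\mathcal H\int$, and
\begin{equation}\label{Fprime}
F'(a)=\frac{G(a)}2+\frac{\gamma}{6a^2},\qquad F(1)=Q(1)=0 .
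\end{equation}

\begin{theorem}\label{main}
For every metric \eqref{metric}, the function $\zeta$ continues holomorphically to $s=0$, and
\begin{equation}\label{AS}
\log\frac{\det\Delta}{A}=\mathfrak W+\sum_j\big(F(a_j)-Q(a_j)\log C\big)-4F(1/2)-\log(2^{2/3}\pi).
\end{equation}
This quantity is smooth in the parameters of the metric, and
\begin{align}
\frac{\partial\log(\det\Delta/A)}{\partial z_i}&=\frac\pi6\sum_{j\ne i}\frac{b_ib_j}{z_i-z_j}\Big(\frac1{\beta_i}+\frac1{\beta_j}\Big),\label{dz}\\
\frac{\partial\log(\det\Delta/A)}{\partial\beta_i}&=\mathfrak B_i-\mathfrak B_1\qquad(i\neq1,\ \ \beta_1+\beta_i\text{ fixed}),\label{dbeta}\\
\frac{\partial\log(\det\Delta/A)}{\partial C}&=\frac1{12C}\sum_j\Big(\frac{\beta_j}{2\pi}-\frac{2\pi}{\beta_j}\Big),\label{dC}
\end{align}
where
\[
\mathfrak B_q=\frac16\sum_{j\ne q}\Big(\frac1{\beta_j}+\frac{2\pi}{\beta_q^2}\Big)b_j\log|z_j-z_q|+\frac{G(a_q)}{4\pi}+\frac{\pi(2\gamma+\log C)}{6\beta_q^2}.
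\]
\end{theorem}

To prove the theorem, we take the given metric as $m_1$ in Section \ref{comparison}, check \eqref{summable}, and continue \eqref{sums} to $s=0$.

\subsubsection*{\bf The heat kernel on the diagonal.}
Let $\mathbb K_a$ be the infinite cone with metric $dr^2+r^2d\varphi^2$, $\varphi\in\mathbb R/2\pi a\mathbb Z$, and let $H^a_\tau$ be the heat kernel of its Friedrichs Laplacian.

\begin{lemma}\label{cone}
For $x=(r,\varphi)$ and $x'=(r',\varphi')$ one has
\begin{gather}
H^a_\tau(x,x)=\frac1{4\pi\tau}+\frac1\tau h_a\Big(\frac r{\sqrt\tau}\Big),\qquad|h_a(r)|\le c\,e^{-r^2/c},\label{diag}\\
|H^a_\tau(x,x')|\le c\,\tau^{-1}e^{-(r-r')^2/4\tau},\label{offdiag}
\end{gather}
locally uniformly in $a\in(0,\infty)$. Moreover, $\int_{\mathbb K_a}h_a\,dS=Q(a)$ and
\begin{equation}\label{P}
P(a):=\int_{\mathbb K_a}h_a\log r^2\,dS=-(\gamma+2\log a)Q(a)-\frac a2G(a)-\frac a{12}.
\end{equation}
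\end{lemma}

The proof is in Appendix \ref{appA}. To pass to $(X,m_t)$, put
\[
\sigma_j=\log C+2\sum_{k\ne j}b_k\log|z_j-z_k| .
\]
Termwise integration shows that, near $z_j$,
\[
\sqrt C\int_{z_j}^z\prod_k(w-z_k)^{b_k}dw=(z-z_j)^{a_j}g_j(z),\qquad|g_j(z_j)|=\frac{e^{\sigma_j/2}}{a_j},
\]
where $g_j$ is holomorphic in $z$ and continuous in $(z,t)$. Thus $\xi_j=(z-z_j)g_j^{1/a_j}$ is a holomorphic coordinate in which $m=|d(\xi_j^{a_j})|^2$, and $r_j=|\xi_j|^{a_j}$ is the distance to $z_j$. As $[0,1]$ is compact, there is $\epsilon>0$ such that, for all $t$, the neighborhoods $\{r_j<4\epsilon\}$ are disjoint and isometric to $\{r<4\epsilon\}\subset\mathbb K_{a_j}$. Write $U_j=\{r_j<\epsilon\}$. Let
\[
H_\tau(x,y)=\frac1A+\sum_ke^{-\tau\lambda_k}u_k(x)u_k(y)
\]
be the heat kernel of $\Delta$; it is smooth away from the vertices.

\begin{lemma}\label{local}
Uniformly in $x\in X\setminus\{z_1,\dots,z_M\}$ and $0<\tau\le1$,
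\[
H_\tau(x,x)=\frac1{4\pi\tau}+\sum_j\frac{\mathbf 1_{U_j}(x)}{\tau}\,h_{a_j}\Big(\frac{r_j}{\sqrt\tau}\Big)+O(\tau).
\]
\end{lemma}

The proof is in Appendix \ref{appB}. It follows that the nonnegative function $H_\tau(x,x)-1/A$ is at most $c/\tau$ for $\tau\le1$. For $\tau\ge1$ it is at most $e^{-(\tau-1)\lambda_1}H_1(x,x)\le c\,e^{-\tau/c}$. Integrating against $\tau^{s-1}d\tau$ and $(1+|f|)dS$, we obtain \eqref{summable} for every $s>1$. By Fubini's theorem,
\begin{equation}\label{mellin}
Z_t(s)=\frac s{\Gamma(s)}\int_0^\infty\tau^{s-1}\Theta(\tau)\,d\tau,\qquad
\Theta(\tau)=\int_Xf\Big(H_\tau(x,x)-\frac1A\Big)dS,
\end{equation}
and $\Theta(\tau)=O(e^{-\tau/c})$ for $\tau\ge1$.

\subsubsection*{\bf Asymptotics of $\Theta$.}
By \eqref{f}, the function $f-\frac{\dot a_j}{a_j}\log r_j^2=f-2\dot a_j\log|\xi_j|$ is harmonic in $U_j$. Its value at $z_j$ is
\[
f_j=\dot\sigma_j-\frac{\dot a_j}{a_j}(\sigma_j-2\log a_j).
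\]
By the mean value theorem, in the integral over $U_j$ of $f$ times a function of $r_j$ we may replace $f$ by $f_j+\frac{\dot a_j}{a_j}\log r_j^2$. Insert Lemma \ref{local} into $\Theta$ and make this replacement. By \eqref{diag}, extending the integral from $U_j$ to $\mathbb K_{a_j}$ changes it by $O(\tau)$. The substitution $r_j=r\sqrt\tau$ then gives
\begin{equation}\label{Theta}
\Theta(\tau)=\frac{\dot A}{4\pi\tau}+\theta_1\log\tau+\theta_0-\frac{\dot A}A+O(\tau)\qquad(0<\tau\le1),
\end{equation}
where
\[
\theta_1=\sum_j\frac{\dot a_j}{a_j}Q(a_j),\qquad
\theta_0=\sum_j\Big(f_jQ(a_j)+\frac{\dot a_j}{a_j}P(a_j)\Big).
\]

\subsubsection*{\bf Passage to $s=0$.}
Splitting the integral in \eqref{mellin} at $\tau=1$ and using \eqref{Theta}, we get
\[
Z_t(s)=\frac1{\Gamma(1+s)}\Big[-\theta_1+s\Big(\theta_0-\frac{\dot A}A\Big)+s^2\Big(\frac{\dot A}{4\pi(s-1)}+E_t(s)\Big)\Big],
\]
where $E_t$ is holomorphic in $\Re s>-1$ and locally bounded there, uniformly in $t$. Hence the Riemann sums in \eqref{sums} form a locally bounded sequence of holomorphic functions in the connected domain $\{\Re s>-1,\ s\ne1\}$. They converge for real $s>1$. By Vitali's theorem they converge, together with their derivatives, locally uniformly in the whole domain.

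The limit continues $\zeta_1-\zeta_0$ to $s=0$, and $\zeta_0$ was continued in Section \ref{toy}. The derivative $Z_t'(0)=\theta_0-\gamma\theta_1-\dot A/A$ is continuous in $t$, so its Riemann sums tend to its integral. Thus $\zeta_1'(0)-\zeta_0'(0)=\int_0^1Z_t'(0)\,dt$, or
\begin{equation}\label{increment}
\log\frac{\det\Delta}{A}\,\Big|_{t=0}^{t=1}=\int_0^1(\gamma\theta_1-\theta_0)\,dt .
\end{equation}

\subsection{Derivation of the AS formula}
By \eqref{P} and \eqref{Fprime},
\[
\frac{(\gamma-2\log a)Q(a)-P(a)}a=F'(a)+\frac{1-2\gamma}{12}.
\]
Since $\sum\dot a_j=0$, the last constant drops out of the sum over the vertices, and
\begin{align*}
\gamma\theta_1-\theta_0
&=\partial_t\sum_jF(a_j)+\frac1{12}\sum_j\Big(a_j-\frac1{a_j}\Big)\Big(\dot\sigma_j-\frac{\dot a_j}{a_j}\sigma_j\Big)\\
&=\partial_t\sum_j\Big(F(a_j)+\frac{b_j\sigma_j}{12a_j}\Big)+\frac1{12}\sum_j(b_j\dot\sigma_j-\dot b_j\sigma_j).
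\end{align*}
In the last sum the terms with $\log|z_j-z_k|$ cancel in pairs. What remains is $-2\dot C/C=\partial_t\sum_jb_j\log C$. As $b_j/a_j+b_j=-12Q(a_j)$, we arrive at
\[
\gamma\theta_1-\theta_0=\dot\Phi,\qquad\Phi:=\mathfrak W+\sum_j\big(F(a_j)-Q(a_j)\log C\big).
\]
Points with $b_j=0$ contribute nothing to $\Phi$. The vertices of $m_0$ are $\pm1,\pm i$, and the product of their six mutual distances is $16$. So $\Phi=\frac23\log2+4F(1/2)$ at $t=0$. Now \eqref{increment} and \eqref{pillowdet} give \eqref{AS}.

\subsection{Derivation of the variational formulas}
The right-hand side of \eqref{AS} is $\Phi$ plus an absolute constant, so it remains to differentiate $\Phi$. The identity $\partial_{z_i}\log|z_i-z_j|=1/(2(z_i-z_j))$ gives \eqref{dz}. Formula \eqref{Fprime} and the identity $\partial_{a_q}(b_q/a_q)=a_q^{-2}$ give
\[
\frac{\partial\Phi}{\partial\beta_q}=\mathfrak B_q+\frac{\log C}{24\pi}
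\]
when the angles are treated as independent variables, and \eqref{dbeta} follows. Finally, $\partial_C\Phi=-C^{-1}\sum_jQ(a_j)$, which is \eqref{dC}. Theorem \ref{main} is proved.\qed

\begin{rem}\label{compare}
Put $\mathfrak F(\beta,C)=F(a)-\frac{(a-1)^2}{12a}\log C$, where $\beta=2\pi a$. Then \eqref{AS} takes the form used in \cite{KK}:
\[
\det\Delta=\frac{A}{(4C)^{1/3}\pi}\exp\Big(\mathfrak W+\sum_j\mathfrak F(\beta_j,C)-4\mathfrak F(\pi,1)\Big).
\]
Formulas \eqref{dz} and \eqref{dC} agree with those of \cite{KK}. The angle formula of \cite{KK} contains a term $\tilde{\mathfrak Q}'(\beta)$ that arises there as a contour integral. By \eqref{moments} below, this integral equals $-(P(a)+\gamma Q(a))/\beta$. With this value, the $\mathfrak B_q$ of \cite{KK} exceeds ours by $(1-\log C)/24\pi$, which cancels in \eqref{dbeta}.

Where \cite{KK} rewrites the contour integral as a Hadamard integral, the coefficients $\frac1{16}$, $\frac1{48\pi}$, $\frac1{12\beta}$ should read $\frac14$, $\frac1{24\pi}$, $\frac1{6\beta}$, and the primitive $\mathfrak F$ printed there has to be amended accordingly. Indeed, the printed expression does not vanish at $\beta=2\pi$, whereas the contour integral does.

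As an independent check, let $\zeta_B(s;a)=\sum_{k\ge0,\,l\ge1}(ak+l)^{-s}$ be the Barnes function. Expansion in exponentials gives, for $\Re s>2$,
\[
\frac{2^s}{\Gamma(s)}\int_0^\infty y^{s-1}(\coth y\coth ay-1)\,dy=4\zeta_B(s;a)-2(1-a^{-s})\zeta_R(s).
\]
Continuing to $s=0$ and differentiating, we find
\[
F(a)=2\zeta_R'(-1)-2\zeta_B'(0;a)-\frac{\log a}2+\frac{(a-1)^2}{6a}\log2+\frac\gamma6(a-1).
\]
This is the contribution of a conical point in \cite[Theorem 1.1]{Kalvin}, up to a multiple of $a-1$, which cancels in \eqref{AS}.
\end{rem}

\appendix

\section{Proof of Lemma \ref{cone}}\label{appA}

We use two classical formulas. Separation of variables gives (\cite{Carslaw}, \cite[\S3]{Cheeger})
\begin{equation}\label{bessel}
H^a_\tau(x,x')=\frac{e^{-(r^2+r'^2)/4\tau}}{4\pi a\tau}\sum_{k\in\mathbb Z}I_{|k|/a}\Big(\frac{rr'}{2\tau}\Big)e^{ik(\varphi-\varphi')/a}.
\end{equation}
Schl\"afli's integral for the modified Bessel function \cite[\S6.22]{Watson} can be written as
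\[
e^{-\rho}I_\nu(\rho)=\frac1\pi\int_{\mathscr P}e^{-2\rho\sin^2w+2i\nu w}dw\qquad(\rho>0),
\]
where $\mathscr P$ runs from $-\frac\pi2+i\infty$ to $\frac\pi2+i\infty$ in the upper half-plane.

\subsection*{Estimates}
By \eqref{bessel}, $\tau H^a_\tau(x,x)$ depends only on $r/\sqrt\tau$, so let $\tau=1$. Since $\sum_ke^{2i|k|w/a}=i\cot(w/a)$ for $\Im w>0$,
\[
H^a_1(x,x)=\frac i{4\pi^2a}\int_{\mathscr P}e^{-r^2\sin^2w}\cot\frac wa\,dw .
\]
Fix $w_0\in(0,\min(a,1))$, and let $\mathscr C$ be the broken line passing in turn through
\[
\tfrac\pi2-i\infty,\qquad\tfrac\pi2-i,\qquad w_0,\qquad\tfrac\pi2+i,\qquad\tfrac\pi2+i\infty .
\]
The path $\mathscr P$, the reversed path $\mathscr C$, and their images under $w\mapsto-w$ form a clockwise loop around the single pole $w=0$, where the residue is $a$. The integrand is odd, so $2\int_{\mathscr P}-2\int_{\mathscr C}=-2\pi ia$. This gives the identity in \eqref{diag}, with
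\begin{equation}\label{h}
h_a(r)=\frac i{4\pi^2a}\int_{\mathscr C}e^{-r^2\sin^2w}\cot\frac wa\,dw .
\end{equation}
On the two bounded segments of $\mathscr C$ we have $|\Im w|<\Re w\le\pi/2$, hence $\Re\sin^2w\ge1/c$. On the rays $w=\frac\pi2\pm iy$ we have $\sin^2w=\cosh^2y\ge1$, and the two values of the cotangent add up to $O(e^{-2y/a})$. Thus $|h_a(r)|\le c\,e^{-r^2/c}$. The same $w_0$ serves for all nearby $a$, so the bound is locally uniform.

Since $I_\nu\ge0$, formula \eqref{bessel} bounds $|H^a_\tau(x,x')|$ by $e^{-(r-r')^2/4\tau}$ times the diagonal value of $H^a_\tau$ at radius $\sqrt{rr'}$. This proves \eqref{offdiag}.

\subsection*{The two integrals}
For real $s$ near $0$, integrate \eqref{h} against $r^{2s}dS$ and put $w=av$. The double integral converges absolutely, and
\[
\int_{\mathbb K_a}r^{2s}h_a\,dS=\frac{ia\,\Gamma(1+s)}{4\pi}\int_{\mathscr C/a}g(v)(\sin av)^{-2s}dv,\qquad g(v)=\frac{\cot v}{\sin^2av}.
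\]
The value and the derivative at $s=0$ give
\begin{equation}\label{moments}
\begin{split}
\int_{\mathbb K_a}h_a\,dS&=\frac{ia}{4\pi}\int_{\mathscr C/a}g(v)\,dv,\\
P(a)+\gamma\int_{\mathbb K_a}h_a\,dS&=-\frac{ia}{2\pi}\int_{\mathscr C/a}g(v)\log\sin av\,dv .
\end{split}
\end{equation}
The function $g$ is odd, decays exponentially as $|\Im v|\to\infty$, and satisfies
\[
g(v)=\frac1{a^2v^3}+\frac\kappa v+O(v)\quad(v\to0),\qquad\kappa=\frac{1-a^{-2}}3=-\frac{4Q(a)}a .
\]
Move the contour to the imaginary axis, passing to the right of $0$ along a half-circle of small radius $\eta$.

In the first integral the two rays cancel and the half-circle gives $\pi i\kappa$. So $\int h_a\,dS=-a\kappa/4=Q(a)$.

In the second, $\log\sin(\pm iay)=\log\sinh ay\pm\pi i/2$, so the two rays together give
\[
-\pi i\int_\eta^\infty\frac{\coth y}{\sinh^2ay}\,dy .
\]
Since $\log\sin av=\log av-a^2v^2/6+O(v^4)$, the half-circle gives
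\[
\pi i\Big(\frac1{2a^2\eta^2}+\kappa\log(a\eta)-\frac16\Big)+o(1).
\]
Letting $\eta\to0$, we obtain $P(a)+\gamma Q(a)=-\frac a2\big(G(a)-\kappa\log a+\frac16\big)$. This is \eqref{P}.\qed

\section{Proof of Lemma \ref{local}}\label{appB}

Identify $\{r_j<4\epsilon\}\subset X$ with a part of the cone $\mathbb K_a$, $a=a_j$. Take $v\in C_c^\infty(U_j\setminus\{z_j\})$ and let
\[
V(\tau,x)=\int_{\mathbb K_a} H^a_\tau(x,y)v(y)\,dS(y).
\]
By \eqref{offdiag}, $|V|\le c\,\tau^{-1}e^{-\epsilon^2/16\tau}\|v\|_{L_1}$ in the region $r>3\epsilon/2$. Extended by zero to $\tau\le0$, the function $V$ is therefore a solution of the Euclidean heat equation in this region, bounded by $c\|v\|_{L_1}$. The gradient of such a solution at a point is bounded by a constant times its supremum over a parabolic cylinder of fixed size \cite[\S2.3.3]{Evans}. Hence
\begin{equation}\label{Vbound}
|V|+|\nabla V|\le c\|v\|_{L_1}\qquad(2\epsilon\le r\le3\epsilon).
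\end{equation}

Let $\chi(r)$ be a smooth function equal to $1$ for $r\le2\epsilon$ and to $0$ for $r\ge3\epsilon$. The function $\chi V(\tau)$ lies in the form domain of $\Delta$ and its Laplacian is square integrable, so it lies in the domain of $\Delta$. It equals $v$ at $\tau=0$, and $(\partial_\tau+\Delta)(\chi V)=[\Delta,\chi]V$. By Duhamel's formula,
\[
\chi V(\tau)-e^{-\tau\Delta}v=\int_0^\tau e^{-(\tau-\tau')\Delta}[\Delta,\chi]V(\tau')\,d\tau' .
\]
The truncation $u\mapsto\min(\max(u,0),1)$ preserves $H^1$ and does not increase $D(u,u)$. By the Beurling--Deny criterion \cite[\S1.3]{Davies}, the semigroup $e^{-\tau\Delta}$ therefore does not increase the sup-norm. So, by \eqref{Vbound}, the right-hand side is at most $c\,\tau\|v\|_{L_1}$ in absolute value. As $v$ is arbitrary and both kernels are continuous away from the vertex,
\[
|H_\tau(x,y)-H^a_\tau(x,y)|\le c\,\tau\qquad(x,y\in U_j\setminus\{z_j\}).
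\]
Together with \eqref{diag}, this proves the lemma in $U_j$.

Away from the vertices the metrics $m_t$ are smooth and flat, and they depend smoothly on $t$. By compactness, there is $\epsilon'>0$ such that, for all $t$, every point outside $\bigcup_jU_j$ is the center of an embedded Euclidean disk of radius $4\epsilon'$. The same argument, with the plane in place of $\mathbb K_a$ and $\epsilon'$ in place of $\epsilon$, gives $H_\tau(x,x)=1/(4\pi\tau)+O(\tau)$ at such a point. All the constants depend only on $\epsilon$, $\epsilon'$ and the range of the angles, so they are uniform in $t$.\qed

\end{document}
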